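\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bff}{{\bf f}}
\newcommand{\one}{{\bf 1}}
\newcommand{\G}{\Gamma}
\newcommand{\lk}[1]{\mathsf{#1}}
\tikzset{vertex/.style={circle,draw,fill,inner sep=0pt,minimum size=3pt}}
\newcommand{\gr}[2]{\begin{tikzpicture}[scale=.7,baseline=0pt]
\foreach \nm/\xa/\ya in {#1}{\node[vertex] (v\nm) at (\xa,\ya) {};}
\foreach \ea/\eb in {#2}{\draw (v\ea)--(v\eb);}
\end{tikzpicture}}

\begin{document}

\title{A Short Proof of the Structure Theorem for\\ Quartic Graphs with Minimum Spectral Gap}
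\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdi and Ghorbani proved that a connected quartic graph on $n\ge11$ vertices with minimum spectral gap is a path of blocks, with one possible middle block and five possible end blocks. They deduced that the minimum gap is $(1+o(1))\frac{4\pi^2}{n^2}$. Their proof depends on an earlier classification and on computer calculations. We give a short, self-contained proof that covers every $n\ge11$ and needs no computer.

\vspace{3mm}
\noindent{\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C35
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The {\em algebraic connectivity} $\mu(G)$ of a graph $G$ is the second smallest eigenvalue of its Laplacian matrix $L(G)$. For a regular graph it coincides with the {\em spectral gap} of the adjacency matrix. A connected $k$-regular graph is {\em minimal} if no connected $k$-regular graph of the same order has a smaller gap.

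The study of minimal graphs began with the census of small cubic graphs by Bussemaker, \v Cobelji\'c, Cvetkovi\'c, and Seidel \cite{BCCS}, which led Babai to predict their shape. Guiduli \cite{Guiduli} showed that minimal cubic graphs are {\em path-like}, meaning that their block-cut tree is a nontrivial path. Brand, Guiduli, and Imrich \cite{BGI} then determined them exactly. A second motivation comes from the random walk on a $k$-regular graph, whose relaxation time is $k/\mu(G)$. Aldous and Fill \cite[p.~217]{AF} conjectured that on $n$ vertices this is at most $(1+o(1))\frac{3n^2}{2\pi^2}$.

For quartic graphs ($k=4$), Abdi, Ghorbani, and Imrich \cite{AGI} restricted the blocks of a minimal graph to an explicit infinite list. Starting from that list, Abdi and Ghorbani \cite{AG} proved that for $n\ge11$ only the six blocks of Figure~\ref{fig:blocks} can occur (Theorem~\ref{thm:main} below). This gave them the value $(1+o(1))\frac{4\pi^2}{n^2}$ of the minimum gap, and hence the Aldous--Fill bound for $k=4$. They exclude the other blocks by means of test vectors. This involves locating roots of polynomials of degree up to $12$, and computing eigenvalues for $11\le n\le40$.

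\begin{figure}[ht]
\centering
\begin{tabular}{cccccc}
\gr{1/0/0,2/.5/.5,3/.5/-.5,4/1.5/.5,5/1.5/-.5,6/2/0}{1/2,1/3,2/3,2/4,2/5,3/4,3/5,4/5,4/6,5/6}&
\gr{1/0/0,2/.5/.5,3/.5/-.5,4/1.5/.5,5/1.5/-.5,6/2/0}{1/2,1/3,2/3,1/4,1/5,2/4,2/5,3/4,3/5,4/6,5/6}&
\gr{1/0/.4,2/.8/.7,3/0/-.4,4/.8/-.7,5/1.6/.4,6/1.6/-.4,7/2.2/0}{1/2,1/3,1/4,2/3,2/4,3/4,1/5,2/5,3/6,4/6,5/6,5/7,6/7}&
\gr{1/0/.4,2/0/-.4,3/.8/.7,4/.8/-.7,5/1.3/0,6/2/.4,7/2/-.4,8/2.6/0}{1/2,1/3,1/4,2/3,2/4,3/4,1/5,2/5,3/6,4/7,5/6,5/7,6/7,6/8,7/8}&
\gr{1/0/.4,2/.8/.7,3/0/-.4,4/.8/-.7,5/1.6/.4,6/1.6/-.4,7/2.5/.4,8/2.5/-.4,9/3/0}{1/2,1/3,1/4,2/3,2/4,3/4,1/5,2/5,3/6,4/6,5/7,5/8,6/7,6/8,7/8,7/9,8/9}&
\gr{1/0/0,2/.5/.5,3/.5/-.5,4/1.5/.5,5/1.5/-.5,6/2.3/.5,7/2.3/-.5,8/3.3/.5,9/3.3/-.5,10/3.8/0}{1/2,1/3,2/3,1/4,1/5,2/4,2/5,3/4,3/5,4/6,5/7,6/7,6/8,6/9,7/8,7/9,8/9,8/10,9/10}\\[6mm]
$M_0$&$D_0$&$D_1$&$D_2$&$D_3$&$D_4$
\end{tabular}
\caption{The middle block and the five end blocks, glued at their vertices of degree $2$}\label{fig:blocks}
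\end{figure}

The Aldous--Fill conjecture has recently been proved by Zhu \cite{Zhu} and by Abdi and Ghorbani \cite{AG1}. The papers \cite{AG1,AG2,Zhu} also describe the minimal graphs of each fixed degree, for sufficiently large $n$ and up to unspecified ends of bounded size. These general results do not contain Theorem~\ref{thm:main}, and \cite{AG2} invokes it for degree four. Zhu also decides which two end blocks occur for each $n\ge11$, a question that was left open in \cite{AG} and is not treated here.

Our purpose is to prove Theorem~\ref{thm:main} from first principles, in two steps. First, we compare an eigenvector with a locally averaged copy of itself. The resulting inequality \eqref{eq:key} replaces the classification of \cite{AGI}, and reduces the problem to graphs described by words in five letters. Second, we give each letter a weight in such a way that the word of a minimal graph has maximum total weight. Six exchanges of letters then determine the form of the word. No numerical eigenvalue estimates are needed, and small orders are covered by the same argument.

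Several ingredients are borrowed. Rearranging edges along the order given by an eigenvector goes back to \cite{Guiduli}, and our words encode graphs of the kind found in \cite{AGI}. The cut expansion \eqref{eq:cuts} and the counts in Lemma~\ref{lem:cuts}\,(i)--(iii) appear in \cite{AG2,Zhu}. Three of the exchanges, namely $X\lk{CB}\to X^+\lk{CK}$, $\lk{CK}\to\lk{KC}$, and $\lk{CKP}\to\lk{PKC}$, are replacements from \cite{AG}. We evaluate them differently, using the classical Dirichlet principle.

Section~\ref{sec:value} estimates the gap of the graphs built from Figure~\ref{fig:blocks}. Section~\ref{sec:structure} shows that every minimal quartic graph is one of them.

\section{Algebraic connectivity of path-like quartic graphs}\label{sec:value}

Let $\sigma(\bv)$ be the distance from a vector $\bv$ to the line spanned by the all-one vector $\one$. For a connected graph $G$,
\begin{equation}\label{eq:rayleigh}
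\bv^\top L(G)\bv=\sum_{ij\in E(G)}(v_i-v_j)^2\ge\mu(G)\,\sigma(\bv)^2.
\end{equation}
A nonzero $\bv\perp\one$ gives equality if and only if it is an eigenvector for $\mu(G)$, that is, a {\em Fiedler vector}. We use two facts from \cite{Fiedler}: the path $P_h$ has $\mu(P_h)=2(1-\cos\frac\pi h)$, and a graph with a cut vertex has $\mu(G)\le1$. As in \cite{AG,Zhu}, the asymptotic value comes from a comparison with a path.

\begin{theorem}\label{thm:value}
If $G$ is a path-like quartic graph of order $n$ with middle blocks $M_0$ and end blocks among $D_0,\ldots,D_4$, then $\mu(G)=(1+o(1))\frac{4\pi^2}{n^2}$.
\end{theorem}
\begin{proof}
Let $G$ have $h$ cut vertices, so that $n=5h+O(1)$. By \eqref{eq:rayleigh}, $\mu(G)^{-1/2}$ is the maximum of $\sigma(\bv)$ subject to $\bv^\top L(G)\bv\le1$. Let $\bu$ be the restriction of such a $\bv$ to the cut vertices. The effective resistance across $M_0$ is $\frac12+\frac14+\frac12=\frac54$. So the vectors $\bu$ that arise are exactly those with $\bu^\top L(P_h)\bu\le\frac54$.

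Assign each vertex to a cut vertex in its block, so that every cut vertex receives five vertices, apart from $O(1)$ extra ones at the two ends. Let $\bar\bu$ give each vertex the value of its cut vertex. The blocks have bounded size, so $\|\bv-\bar\bu\|=O(1)$. By the Cauchy--Schwarz inequality, any two entries of $\bu$ differ by $O(\sqrt n)$. Hence $\sigma(\bv)=\sigma(\bar\bu)+O(1)=\sqrt5\,\sigma(\bu)+O(\sqrt n)$. Taking the maximum gives
$$\mu(G)^{-1/2}=\tfrac52\,\mu(P_h)^{-1/2}+O(\sqrt n)=\frac n{2\pi}+O(\sqrt n),$$
as required.
\end{proof}

\section{The blocks of minimal quartic graphs}\label{sec:structure}

We now come to the main result.

\begin{theorem}[Abdi and Ghorbani \cite{AG}]\label{thm:main}
Every minimal quartic graph on $n\ge11$ vertices is path-like. Its middle blocks are copies of $M_0$, and each of its end blocks is a copy of one of $D_0,\ldots,D_4$.
\end{theorem}

Together with Theorem~\ref{thm:value}, it yields the minimum gap.

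\begin{corollary}[\cite{AG}]
A minimal quartic graph of order $n$ has spectral gap $(1+o(1))\frac{4\pi^2}{n^2}$.
\end{corollary}

From now on $n\ge11$, and graphs have vertex set $[n]=\{1,\ldots,n\}$, drawn from left to right. The {\em mirror image} of a graph or statement is obtained by reversing this order.

\subsection{Cuts and chains}

For $1\le i\le j<n$, let $c_{ij}=c_{ji}=c_{ij}(G)$ count the edges $uv$ with $u\le i$ and $v>j$. Put $c_i=c_{ii}$ and $d_i=c_{i,i+2}$. Thus $c_i$ edges cross the {\em cut} $i$, which lies between the vertices $i$ and $i+1$. The cut is {\em thin} if $c_i=2$, and {\em thick} otherwise. For a vector $\bx$ write $x'_i=x_i-x_{i+1}$. Expanding $(z_u-z_v)(x_u-x_v)$ on each edge gives
\begin{equation}\label{eq:cuts}
\bz^\top L(G)\bx=\sum_{i,j}c_{ij}(G)\,z'_ix'_j.
\end{equation}

\begin{lemma}\label{lem:cuts}
In a connected quartic graph the following statements and their mirror images hold.
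\begin{itemize}
\item[\rm(i)] Each $c_i$ is even and positive, and $2c_{i,i+1}=c_i+c_{i+1}-4$.
\item[\rm(ii)] For $i\le j\le4$ we have $c_{ij}\ge i(5-j)$, with equality if $[4]$ is a clique.
\item[\rm(iii)] The thin cuts lie in $[5,n-5]$, and no two of them differ by $2$ or $3$.
\item[\rm(iv)] If $5$ is thick, then $d_3\ge1$. If $a-1$ is thin and $a$ is thick, then $d_a\ge1$.
\item[\rm(v)] If $a$ and $a+1$ are thick, where $2\le a\le n-3$, then $d_{a-1}+d_a\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
The number of edges leaving a set of $s$ vertices is even and lies between $s(5-s)$ and $4s$. For the set $[i+1,j]$ it equals $c_i+c_j-2c_{ij}$. This gives (i) and (iii). Each vertex of $[i]$ has at least $5-j$ neighbors outside $[j]$, which gives (ii).

In the first case of (iv), $2d_3\ge c_3+c_5-8\ge2$. In the second, the vertex $a$ has at least three neighbors to its right. In (v), at least two edges cross both cuts by (i), and one of them is not $\{a,a+2\}$.
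\end{proof}

The following graphs are designed to make these bounds tight; see Figure~\ref{fig:links}.

\begin{definition}
Take a row of disjoint pairs of vertices, and join each pair to the next by one of four {\em links}:
\begin{itemize}
\item[$\lk P$:] two parallel edges, first vertex to first and second to second;
\item[$\lk C$:] a new vertex, placed between the pairs and adjacent to all four of their vertices;
\item[$\lk K$:] all four edges between the pairs;
\item[$\lk B$:] both $\lk P$ and $\lk C$.
\end{itemize}
The first link must be $\lk K$, $\lk B$, or a special link $\lk S$, which joins a triangle $\{1,2,3\}$ completely to the pair $\{4,5\}$. If it is $\lk K$ or $\lk B$, put two extra vertices $1,2$ in front, make $[4]$ a clique, and replace the edges $35,45$ by $15,25$. The last link obeys the mirror rule, and $\lk S$ occurs nowhere else.

Call $\lk P$ and $\lk C$ {\em thin}. We require that no two thin links are consecutive and that a link next to $\lk S$ is thin. Finally, add an edge inside each pair that lies between a thin link and a $\lk K$ or $\lk B$. The resulting connected quartic graph is a {\em chain}, and we identify it with its word of links.
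\end{definition}

\begin{figure}[ht]
\centering
\setlength{\tabcolsep}{11pt}
\begin{tabular}{ccccccc}
\gr{1/0/.5,2/0/-.5,3/1/.5,4/1/-.5}{1/3,2/4}&
\gr{1/0/.5,2/0/-.5,3/.7/0,4/1.4/.5,5/1.4/-.5}{1/3,2/3,3/4,3/5}&
\gr{1/0/.5,2/0/-.5,3/1/.5,4/1/-.5}{1/3,2/4,1/4,2/3}&
\gr{1/0/.5,2/0/-.5,3/.7/0,4/1.4/.5,5/1.4/-.5}{1/3,2/3,3/4,3/5,1/4,2/5}&
\gr{1/0/0,2/.5/.5,3/.5/-.5,4/1.5/.5,5/1.5/-.5}{1/2,1/3,2/3,1/4,1/5,2/4,2/5,3/4,3/5}&
\gr{1/0/.4,2/.8/.7,3/0/-.4,4/.8/-.7,5/1.6/.4,6/1.6/-.4}{1/2,1/3,1/4,2/3,2/4,3/4,1/5,2/5,3/6,4/6}&
\gr{1/0/.4,2/0/-.4,3/.8/.7,4/.8/-.7,5/1.3/0,6/2/.4,7/2/-.4}{1/2,1/3,1/4,2/3,2/4,3/4,1/5,2/5,3/6,4/7,5/6,5/7}\\[6mm]
$\lk P$&$\lk C$&$\lk K$&$\lk B$&$\lk S$&initial $\lk K$&initial $\lk B$
\end{tabular}
\caption{The links of a chain}\label{fig:links}
\end{figure}

The graphs in Theorem~\ref{thm:main} are exactly the chains
\begin{equation}\label{eq:goal}
X\,\lk C\,(\lk{KC})^m\,\tilde Y,\qquad m\ge0,\quad X,Y\in\{\lk S,\ \lk K,\ \lk B,\ \lk{KK},\ \lk{SPK}\},
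\end{equation}
where $\tilde Y$ is $Y$ reversed. The five words give $D_0,\ldots,D_4$, in this order.

The {\em cells} of a chain are its pairs and the central vertices of its $\lk C$ and $\lk B$ links, with the following convention at the left end and its mirror image at the right. A chain that starts with $\lk S$ has the cell $[3]$, one that starts with $\lk K$ has the cell $[4]$, and one that starts with $\lk B$ has the cells $\{1,2\}$ and $\{3,4\}$. This partition is equitable: the Laplacian preserves the space of vectors that are constant on cells. A cut between two cells is a {\em boundary}.

A set $T$ of cuts divides $[n]$ into intervals, called {\em segments}. The first and last are {\em end} segments and the rest are {\em middle} segments. A segment is {\em odd} if it has odd size and is neither a singleton nor an end segment of size $5$. We say that $T$ is {\em admissible} for $G$ if
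\begin{itemize}
\item end segments have size at least $5$, middle segments have size $1$ or at least $4$, and no two singletons are consecutive;
\item $T$ contains every thin cut of $G$, and each cut of $T$ that bounds an odd segment is thin in $G$.
\end{itemize}
By Lemma~\ref{lem:cuts}\,(iii), the set of thin cuts is admissible.

\begin{lemma}\label{lem:chain}
Let $T$ be admissible for a connected quartic graph $G$. There is a chain $H$ on $[n]$ with the following properties.
\begin{itemize}
\item[\rm(i)] Its set of thin cuts is $T$, and only odd segments contain a $\lk B$ link.
\item[\rm(ii)] For $i\le j$ we have $c_{ij}(H)\le c_{ij}(G)$, except possibly when $j=i+2$ and a $\lk K$ link joins $\{i,i+1\}$ to $\{i+2,i+3\}$. In that case neither $i$ nor $j$ is a boundary.
\item[\rm(iii)] If $T$ is the set of thin cuts of $G$, then a $\lk K$ link that is first or last in its segment causes no exception.
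\end{itemize}
\end{lemma}
\begin{proof}
Put $\lk C$ at each singleton, $\lk P$ at each remaining cut of $T$, and $\lk S$ on each end segment of size $5$. From any other segment discard the vertices $1,2,n-1,n$, if present. This leaves an interval $[p,q]$ of size at least $4$. If the cuts bounding the segment are thin in $G$, then Lemma~\ref{lem:cuts}\,(iv) and its mirror image give
\begin{equation}\label{eq:d}
d_p(G)\ge1,\qquad d_{q-3}(G)\ge1.
\end{equation}
If the size is even, divide $[p,q]$ into pairs joined by $\lk K$ links. If it is odd, take the least $a\in\{p,p+2,\ldots,q-4\}$ with $d_{a+1}(G)\ge1$, which exists by \eqref{eq:d}. Then also $d_a(G)\ge1$, by \eqref{eq:d} if $a=p$ and by Lemma~\ref{lem:cuts}\,(v) otherwise. Put $\lk B$ on $[a,a+4]$ and fill the rest with $\lk K$ links. This defines $H$, and (i) holds.

For $j\le4$ or $i\ge n-4$, the inequality in (ii) follows from Lemma~\ref{lem:cuts}\,(ii). For $5\le i\le n-5$, we have $c_i(H)=2$ if $i\in T$ and $c_i(H)=4$ otherwise. So the inequality holds for $j=i$, and then for $j=i+1$ by Lemma~\ref{lem:cuts}\,(i). An edge $uv$ of $H$ has $|u-v|\le3$ unless it lies within the first or the last five vertices. Hence in the remaining cases $c_{ij}(H)=0$, unless $j=i+2$ and $\{i,i+3\}$ is an edge of a $\lk B$ or $\lk K$ link, when $c_{ij}(H)=1$. The choice of $a$ takes care of the $\lk B$ links. This proves (ii), and \eqref{eq:d} gives (iii).
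\end{proof}

\subsection{Reduction to a chain of maximum weight}

Let $\G$ be a minimal quartic graph and $\mu=\mu(\G)$. Number the vertices so that a Fiedler vector $\bx$ is nonincreasing. Let $T$ be admissible for $\G$, let $H$ be a chain given by Lemma~\ref{lem:chain}, and let $\bz$ be obtained by averaging $\bx$ over each cell of $H$. Then $\bz$ is nonincreasing and $\bz\perp\one$. Also $\bz\ne{\bf0}$, because all proper partial sums of $\bx$ are positive.

\begin{lemma}\label{lem:key}
The chain $H$ is minimal and has $\bz$ as a Fiedler vector. Moreover, $c_{ij}(H)=c_{ij}(\G)$ whenever $z'_ix'_j>0$.
\end{lemma}
\begin{proof}
Both $\bz$ and $L(H)\bz$ are constant on cells, so both are orthogonal to $\bx-\bz$. All $z'_i$ and $x'_j$ are nonnegative, and $z'_i=0$ unless $i$ is a boundary. Thus \eqref{eq:cuts} and Lemma~\ref{lem:chain}\,(ii) give
\begin{equation}\label{eq:key}
\bz^\top L(H)\bz=\bz^\top L(H)\bx\le\bz^\top L(\G)\bx=\mu\,\bz^\top\bx=\mu\|\bz\|^2.
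\end{equation}
Since $\mu(H)\ge\mu$, equality holds, and it holds term by term in \eqref{eq:cuts}.
\end{proof}

Put
$$F_i=z_1+\cdots+z_i,\qquad W_i=F_i^2,\qquad \Delta_i=W_i-W_{i-1}=z_i(2F_i-z_i).$$
The sequence $F$ is concave, vanishes at $0$ and $n$, and is positive in between. In particular,
\begin{equation}\label{eq:ratio}
\tfrac45\le F_{i+1}/F_i\le\tfrac54\qquad(4\le i\le n-5).
\end{equation}
For $i\ge2$ we have $F_i\ge2z_i$, and therefore
\begin{equation}\label{eq:double}
\Delta_{i+1}\le z_i(2F_i+z_i)\le2\Delta_i\qquad\text{if }z_i\ge0.
\end{equation}

Keep $\bz$ fixed. Define the {\em weight} of any chain $H'$ on $[n]$ to be
$$\max\left\{2\bz^\top\bv-\bv^\top L(H')\bv:\ \bv\text{ is constant on the cells of }H'\right\}.$$
Since $\mu(H')\ge\mu$, the expression being maximized is at most $2\|\bz\|\sigma(\bv)-\mu\sigma(\bv)^2\le\|\bz\|^2/\mu$. This value is attained by $H'=H$ and $\bv=\bz/\mu$. Hence {\em $H$ has maximum weight among all chains on $[n]$.}

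We have $\bz^\top\bv=\sum_iF_iv'_i$, and no edge crosses boundaries of two different links. So the expression is a sum of independent terms $2\bff^\top\by-\by^\top Q\by$, one for each link. Here $\bff=(F_i)$, $\by=(v'_i)$, and $Q=(c_{ij}(H'))$ are indexed by the boundaries of the link. Such a term is largest at $\by=Q^{-1}\bff$, and we call its maximum $\bff^\top Q^{-1}\bff$ the weight of the link:
$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
\text{link}&\lk P&\lk K&\lk S&\lk C&\lk B\\\hline
\text{boundaries}&i&i&i&i,\ i+1&i,\ i+1\\
Q&2&4&6&\left(\begin{smallmatrix}2&0\\0&2\end{smallmatrix}\right)&\left(\begin{smallmatrix}4&2\\2&4\end{smallmatrix}\right)\\
\text{weight}&\frac12W_i&\frac14W_i&\frac16W_i&\frac12(W_i+W_{i+1})&\beta_i
\end{array}$$
where
\begin{equation}\label{eq:B}
\beta_i=\frac{W_i-F_iF_{i+1}+W_{i+1}}3=\frac{W_i}4+\frac{(F_{i+1}+z_{i+1})^2}{12}\ge\frac{W_i}4+\frac{W_{i+2}}{12}.
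\end{equation}
The only exceptions are an initial $\lk B$ and its mirror image. An initial $\lk B$ has boundaries $2,4,5$ and
$$Q=\begin{pmatrix}6&2&0\\2&4&2\\0&2&4\end{pmatrix},\qquad
Q^{-1}=\frac1{14}\begin{pmatrix}3&-2&1\\-2&6&-3\\1&-3&5\end{pmatrix},$$
so its weight is $\beta_4+\eta$, where $\eta=\frac1{42}(3F_2-2F_4+F_5)^2$.

In every case $Q^{-1}\bff$ is positive. This follows from \eqref{eq:ratio} and, for an initial $\lk B$, from the concavity bounds $2F_2\ge F_4$ and $3F_4\ge F_2+2F_5$. Since $\bz/\mu$ is a maximizer for $H$, we get
\begin{equation}\label{eq:drop}
(z'_i)=\mu\,Q^{-1}\bff>0\qquad\text{on the boundaries of each link of }H.
\end{equation}

\begin{lemma}\label{lem:thin}
The only admissible set for $\G$ is its set of thin cuts.
\end{lemma}
\begin{proof}
Suppose that $t\in T$ is thick in $\G$. By Lemmas~\ref{lem:cuts}\,(i) and \ref{lem:chain}\,(ii), $c_{tj}(\G)>c_{tj}(H)$ for $j=t-1,t,t+1$. As $z'_t>0$, Lemma~\ref{lem:key} shows that $\bx$ is constant on $[t-1,t+2]$. This interval contains both cells next to the cut $t$, so $z'_t=0$, a contradiction.
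\end{proof}

An {\em exchange} replaces consecutive links of $H$ by others on the same vertices, so that the result is again a chain. The other links keep their weights. The increase in weight is the {\em gain}, and a positive gain is a contradiction. We may pass to mirror images at any time, by reversing the order and negating $\bx$ and $\bz$.

\begin{lemma}\label{lem:split}
Both end segments of $H$ have at most $8$ vertices. A segment next to a $\lk P$ link is an end segment of size $5$ or a middle segment of size $4$.
\end{lemma}
\begin{proof}
Each of the following subdivisions would produce a larger admissible set, contrary to Lemma~\ref{lem:thin}.
\begin{itemize}
\item If $T=\emptyset$, split $n$ as $5+1+(n-6)$ when $n=11$ or $n$ is even, and as $6+1+(n-7)$ otherwise.
\item If the first segment has size $s\ge9$, split it as $5+(s-5)$ when $s$ is odd, and as $5+1+(s-6)$ when $s$ is even.
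\item If a segment of size $s$ is followed by $\lk P$, and is odd or is an end segment of size $6$, split it as $(s-1)+1$.
\end{itemize}
Up to symmetry, it remains to exclude $\lk{KKP}$. If this $\lk P$ is at the cut $t$, then $\lk{KKP}\to\lk{BC}$ gains at least $\frac12W_{t-1}-\frac14W_{t-2}$ by \eqref{eq:B}. This is positive by \eqref{eq:ratio}.
\end{proof}

\subsection{Middle blocks}

\begin{lemma}\label{lem:middle}
Every middle segment of $H$ has size $1$ or $4$.
\end{lemma}
\begin{proof}
Suppose that a middle segment has size at least $5$. By Lemma~\ref{lem:split}, it has a $\lk C$ link on each side. After taking the mirror image if necessary, $\bz$ is nonnegative at its third vertex. Let the $\lk C$ on its left have boundaries $t,t+1$, and let $X\in\{\lk S,\lk K,\lk B\}$ be the link before that. Then $z_{t+1}>z_{t+4}\ge0$. So $W$ is nondecreasing on $[0,t+4]$, and $\Delta_{t+1}>0$.

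\medskip
{\em Case 1: the segment starts with $\lk B$.} We use $X\lk{CB}\to X^+\lk{CK}$, where $\lk S^+=\lk K$, $\lk K^+=\lk B$, and $\lk B^+=\lk{KK}$. We claim that $X^+$ outweighs $X$ by at least $W_t/12$.

For $X=\lk K$ this is \eqref{eq:B} with $i=t-2$. For $X=\lk S$ we have $t=5$, and \eqref{eq:double} gives
\begin{equation}\label{eq:S}
\tfrac14W_4-\tfrac16W_3=\tfrac1{12}(W_5+2\Delta_4-\Delta_5)\ge\tfrac1{12}W_5.
\end{equation}
For $X=\lk B$ we have $t\ge7$, so $0\le z_{t-2}\le\frac15F_{t-2}$. By \eqref{eq:B} and \eqref{eq:double},
\begin{align*}
12\left(\tfrac14W_{t-3}+\tfrac14W_{t-1}-\beta_{t-3}\right)-W_t
&=3W_{t-1}-W_t-(F_{t-2}+z_{t-2})^2\\
&\ge\left(2-\tfrac{36}{25}\right)W_{t-2}>\tfrac27W_{t-2}.
\end{align*}
This proves the claim unless $X$ is initial. In that case $t=7$, and we also need $12\eta\le\frac27W_5$. The eigen-equation at the vertex $3$ reads $(3-\mu)z_3=2z_1+z_6$, whence $z_3\le z_1\le2z_3$. So $3F_2-2F_4+F_5=4z_1-2z_3+z_5$ lies between $0$ and $F_5=2z_1+2z_3+z_5$, as needed.

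Finally, $\beta_{t+3}\le\frac13W_{t+4}$ because $F_{t+3}\le F_{t+4}$. So the gain is at least
$$\frac{W_t}{12}+\frac{W_{t+2}-W_t}2-\frac{W_{t+4}}{12}
=\frac{5\Delta_{t+1}+5\Delta_{t+2}-\Delta_{t+3}-\Delta_{t+4}}{12}.$$
This is positive, since $\Delta_{t+3}\le4\Delta_{t+1}$ and $\Delta_{t+4}\le4\Delta_{t+2}$ by \eqref{eq:double}.

\medskip
{\em Case 2: the segment starts with $\lk{KK}$ or $\lk{KB}$.} If $X\ne\lk S$, then $\lk{CK}\to\lk{KC}$ gains
$$\tfrac14(W_{t+3}-W_t)+\tfrac12(W_{t+2}-W_{t+1})>0.$$
If $X=\lk S$, then $t=5$. By \eqref{eq:B} and \eqref{eq:S}, the exchange $\lk{SCK}\to\lk{BC}$ gains at least
$$\frac{W_5+W_6}{12}+\frac{W_7+W_8-W_5-W_6}2-\frac{W_8}4\ge\frac{4W_7-5W_5}{12}.$$
By \eqref{eq:drop}, $\bz$ drops by $\frac\mu6F_3$, $\frac\mu2F_5$, $\frac\mu2F_6$, $\frac\mu4F_8$ at the boundaries $3,5,6,8$. Since $z_9\ge0$, it follows that
$$z_1-z_6\le\tfrac23\mu F_6\le z_6,\qquad z_1-z_7\le\tfrac76\mu F_8\le5z_7.$$
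Hence $F_7\ge F_5+\frac12z_1+\frac16z_1\ge\frac{17}{15}F_5$. So $4W_7>5W_5$, and the gain is positive.
\end{proof}

\subsection{End blocks}

Next we show that $\lk P$ occurs only inside the block $D_4$.

\begin{lemma}\label{lem:word}
The chain $H$ has the form \eqref{eq:goal}.
\end{lemma}
\begin{proof}
We use two more exchanges.

(a) The chain does not contain $\lk{CKP}$ with the $\lk P$ at a cut $t$ such that $z_t>0$. Otherwise $W$ increases strictly on $[0,t]$, and $\lk{CKP}\to\lk{PKC}$ gains
$$\tfrac14(2W_{t-1}+W_{t-3}-W_{t-2}-2W_{t-4})>0.$$

(b) If $F_8\ge F_6$, the chain does not start with $\lk{SPKP}$. Indeed, we then have $z_7\ge0$, and by \eqref{eq:double} the exchange $\lk{SPKP}\to\lk{KKC}$ would gain
$$\left(\tfrac14W_4-\tfrac16W_3\right)+\tfrac14(2\Delta_6-\Delta_7)+\tfrac12(W_8-W_6)>0.$$

Suppose that some $\lk P$ at a cut $t$ with $z_t>0$ is not immediately preceded by $\lk S$, and take the leftmost one. By Lemma~\ref{lem:split}, it is the last letter of $\lk{CKP}$ or of $\lk{SPKP}$, contrary to (a) or (b). For every $\lk P$ at a cut $t$, \eqref{eq:drop} gives $z_t>0$ or $z_{t+1}<0$. So by symmetry every $\lk P$ is next to an $\lk S$.

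The chain $\lk{SPS}$ has only $10$ vertices, and $\lk{SPKPS}$ is excluded by (b) or its mirror image. Thus, by Lemma~\ref{lem:split}, a $\lk P$ occurs only in an initial $\lk{SPKC}$ or a final $\lk{CKPS}$. The end segments have sizes $5$ to $8$, so each is $\lk S$, $\lk K$, $\lk B$, or $\lk{KK}$. Lemma~\ref{lem:middle} now gives \eqref{eq:goal}.
\end{proof}

It remains to return from $H$ to $\G$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\G\cong H$. No segment of \eqref{eq:goal} contains more than two links, so Lemma~\ref{lem:chain}\,(ii),(iii) gives $c_{ij}(H)\le c_{ij}(\G)$ for all $i,j$. By \eqref{eq:cuts} and \eqref{eq:rayleigh}, $\bx$ is also a Fiedler vector of $H$. Thus $\by=\bx-\bz$ satisfies $L(H)\by=\mu\by$, and it sums to zero on every cell.

After a change of sign of $\by$ if necessary, let $y_u=\max_i|y_i|$, and sum $\by$ over the neighbors of $u$ in $H$. The cell of $u$ contributes $-y_u$ or $0$. A cell completely joined to $u$ contributes $0$, and $u$ has at most two further neighbors. Hence $(4-\mu)y_u\le2y_u$. Since $H$ has a cut vertex, $\mu\le1$, and so $\bx=\bz$.

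By \eqref{eq:drop} and Lemma~\ref{lem:key}, we now have $c_{ij}(\G)=c_{ij}(H)$ for all boundaries $i,j$. By inclusion--exclusion, $\G$ and $H$ have equally many edges between any two cells. By regularity, the same holds inside each cell. Every cell is a clique or an independent set in $H$, so the two graphs can differ only between two cells that are partially joined in $H$. Such a join is either the matching of a $\lk P$ or $\lk B$ link, or the four edges leaving a cell of size $4$. No cell takes part in two of them, so each vertex has the same degree within such a join in $\G$ as in $H$. These degrees determine the join up to a permutation inside one of its cells. Therefore $\G\cong H$, and Lemma~\ref{lem:word} completes the proof.
\end{proof}

\end{document}
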